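\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Littlewood's problem for three binary forms]{Littlewood's problem on triples for three binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,f_2,f_3$ be non-degenerate integral binary quadratic forms. A triple of distinct integers $(h_1,h_2,h_3)$ is called {\it admissible} if no congruence prevents $n+h_i$ from being represented by $f_i$ for $i=1,2,3$ simultaneously. Answering a question of Littlewood, Hooley showed that there are infinitely many such $n$ when each $f_i$ is the sum of two squares. We prove the same for every admissible triple and any three forms that have a common nonzero value over $\q$. This covers three copies of an arbitrary form, the norm forms of any three quadratic fields, and any three primitive positive definite forms with pairwise coprime discriminants. The representations can be prescribed modulo any integer, and they can be taken to be primitive whenever this is possible locally.
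\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\dots,f_k$ be integral binary quadratic forms with nonzero discriminants, and let $a_1t+b_1,\dots,a_kt+b_k\in\z[t]$ be nonconstant polynomials, no two of which are proportional. We call the system
\begin{equation}\label{system}
f_i(v_i)=a_it+b_i \qquad (1\le i\le k)
\end{equation}
{\it admissible} if for every prime $p$ it has a solution with $t\in\z_p$ and $v_i\in\z_p^2$. A solution is {\it primitive} if the two coordinates of each $v_i$ generate the unit ideal. The system is {\it primitively admissible} if it has a primitive solution over every $\z_p$. One expects that an admissible system has integer solutions for infinitely many $t$, provided that the signs allow $t$ to be large. This is the analogue for binary forms of Dickson's conjecture on primes. For a quantitative version concerning sums of two squares, see \cite{fkr}.

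The case $k=2$ amounts to one quadratic equation in four variables, and its study goes back to Estermann \cite{es}. Littlewood asked whether, for given $h$ and $h'$, the integers
$$
n,\quad n+h,\quad n+h'
$$
are all sums of two squares for infinitely many $n$. In 1973, Hooley \cite{ho} gave an affirmative answer by using ternary quadratic forms. Br\"udern and Dietmann \cite{bd} studied pairs of values of a general binary form, and triples of values of forms of discriminant $-4$ or $8$. Kimmel and Kuperberg \cite{kk} extended Hooley's argument to triples of sums of two squares in prescribed residue classes. Matthiesen \cite{ma} treated any number of positive definite forms along systems of linear polynomials of finite complexity. Such systems need at least two variables, so her theorem does not apply to \eqref{system}.

Hooley's method starts from a quadratic polynomial $t(s)$ along which two of the three equations hold identically. When the forms belong to different quadratic fields, such a polynomial need not exist (see Example \ref{example}). As far as we know, the case $k=3$ has remained open for unrelated forms, even for the norm forms of three quadratic fields.

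We call \eqref{system} {\it compatible} if the forms $a_i^{-1}f_i$ have a common nonzero value over $\q$. This is a local condition (Lemma \ref{compatible}). It clearly holds when all $a_i$ equal $1$ and the $f_i$ are either norm forms or copies of one form. Our main result, Theorem \ref{main}, establishes the expected statement for every compatible system with $k=3$. If such a system is admissible, then it has integer solutions for infinitely many $t$, and these may be chosen to approximate given local solutions at finitely many primes. If it is primitively admissible, then the solutions may be chosen to be primitive. In particular, Littlewood's problem has an affirmative answer, apart from congruence obstructions, for every binary form and for any three quadratic fields. We prove nothing about incompatible systems or about $k\ge4$.

For the proof, we use the common value to write all three forms as one multiple of $x_i^2-d_iy_i^2$, and we fix the differences $x_i-x_j$. The three equations then collapse to a single equation in $y_1,y_2,y_3$, given by a ternary quadratic form. The differences can be chosen so that this form is indefinite and the equation has neither a local nor a spinor obstruction. The general strategy of finding integral points in a family of indefinite quadrics is due to Watson \cite{wa}, and it was developed by Colliot-Th\'el\`ene and Xu \cite{cx2} and by Colliot-Th\'el\`ene and Harari \cite{cth}. Primitivity comes from a theorem of Cao and Huang \cite{ch}.

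From now on $k=3$. For a quadratic space $V$ over $\q$ and a prime $p$, we put $V_p=V\otimes\q_p$. The group of rotations of a space $V$ is $O^+(V)$, and $\theta$ is the spinor norm. We write $(\ ,\ )_v$ for the Hilbert symbol at a place $v$ of $\q$. Our general reference for quadratic spaces is \cite{om}.

\section{A reduction to ternary quadratic forms}

In this section, \eqref{system} is a fixed compatible system, and $M\in\q^\times$ is a common value of the forms $a_i^{-1}f_i$. For each $i$, there are a basis $e_i,e_i'$ of $\q^2$ and a number $d_i\in\q^\times$ such that
$$
a_i^{-1}f_i(xe_i+ye_i')=M(x^2-d_iy^2).
$$
We put
\begin{equation}\label{change}
v_i=x_ie_i+y_ie_i',\qquad t=M\tau,\qquad \eta_i=\frac{b_i}{a_iM}.
\end{equation}
The rational numbers $\eta_1,\eta_2,\eta_3$ are distinct, and \eqref{system} becomes
\begin{equation}\label{Y}
x_i^2-d_iy_i^2=\tau+\eta_i\qquad(i=1,2,3).
\end{equation}
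Let $Y$ be the affine variety over $\q$ defined by \eqref{Y}.

We call a prime $p$ {\it good} if
\begin{itemize}
\item $p\ge29$, and $e_i,e_i'$ is a basis of $\z_p^2$ for each $i$;
\item each $\eta_i$ lies in $\z_p$, and $M$, $d_i$, and $\eta_i-\eta_j$ $(i\ne j)$ lie in $\z_p^\times$.
\end{itemize}
All but finitely many primes are good. For a good prime $p$, let $Y_p^*$ be the set of solutions of \eqref{Y} in $\z_p$ such that $(x_i,y_i)\not\equiv(0,0)\pmod p$ for each $i$. It is open in $Y(\q_p)$, and it corresponds under \eqref{change} to the set of primitive solutions of \eqref{system} over $\z_p$.

For $u=(u_1,u_2,u_3)$, let $Y_u$ be the subvariety of $Y$ on which
$$
x_1-u_1=x_2-u_2=x_3-u_3.
$$
We denote this common value by $T$. We also define
$$
c_1=u_2-u_3,\qquad c_2=u_3-u_1,\qquad c_3=u_1-u_2,
$$
and
$$
q_u(y)=\sum_{i=1}^3c_id_iy_i^2,\qquad m(u)=-c_1c_2c_3-\sum_{i=1}^3c_i\eta_i.
$$

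\begin{lem}\label{quadric}
Let $R$ be a field or the ring $\z_p$. Assume that all $u_i,d_i,\eta_i$ are defined in $R$, and that $2$ and all $c_i,d_i$ are units of $R$. Then the projection to $y=(y_1,y_2,y_3)$ is a bijection from $Y_u(R)$ onto
$$
\{y\in R^3: q_u(y)=m(u)\},
$$
and its inverse is given by polynomials. If $R$ is a field, then at most $12$ points of $Y_u(R)$ satisfy $x_i=y_i=0$ for some $i$.
\end{lem}

\begin{proof}
Put $w_i=d_iy_i^2+\eta_i-u_i^2$. After the substitution $x_i=T+u_i$, the equations \eqref{Y} read
\begin{equation}\label{line}
w_i=(T^2-\tau)+2Tu_i\qquad(i=1,2,3).
\end{equation}
The first two of them are equivalent to
\begin{equation}\label{inverse}
T=\frac{w_1-w_2}{2c_3},\qquad \tau=T^2+2Tu_1-w_1.
\end{equation}
Since $\sum c_i=\sum c_iu_i=0$ and $c_3$ is a unit, the third is then equivalent to $\sum c_iw_i=0$. By the identity $\sum c_iu_i^2=-c_1c_2c_3$, this is the equation $q_u(y)=m(u)$.

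If $x_i=y_i=0$, then $T=-u_i$ and $\tau=-\eta_i$. Hence \eqref{line} determines $y_j^2$ for both indices $j\ne i$. Over a field this leaves at most four points for each $i$.
\end{proof}

The next lemma requires nothing of $u$ except integrality. In particular, the good primes dividing $c_1c_2c_3m(u)$ cause no local obstruction.

\begin{lem}\label{goodp}
Let $p$ be a good prime and let $u\in\z_p^3$. Then there is a residue class modulo $p$ such that every $\tau\in\z_p$ in this class occurs at a point of $Y_u(\q_p)\cap Y_p^*$.
\end{lem}

\begin{proof}
For $T\in\z$, put $r_i=(T+u_i)^2-\eta_i$. For $i\ne j$ we have
$$
r_i-r_j=(u_i-u_j)(2T+u_i+u_j)-(\eta_i-\eta_j).
$$
As $\eta_i-\eta_j$ is a unit, this vanishes modulo $p$ for at most one class of $T$. So we may fix $T$ such that $r_1,r_2,r_3$ are distinct modulo $p$.

Let $\chi$ be the quadratic character of $\F_p$, and expand the product in
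$$
\Sigma=\sum_{\tau\in\F_p}\ \prod_{i=1}^3\Bigl(1+\chi\bigl(d_i(r_i-\tau)\bigr)\Bigr).
$$
The three linear character sums vanish, and the three quadratic ones are $\pm1$. The cubic one has absolute value at most $2\sqrt p$ by Hasse's bound. Hence $\Sigma\ge p-3-2\sqrt p>12$. The three terms with $\tau=r_i$ contribute at most $12$ in total. Therefore there is a class of $\tau$ for which all three numbers $(r_i-\tau)/d_i$ are nonzero squares modulo $p$. For any $\tau\in\z_p$ in this class, Hensel's lemma gives $y_i\in\z_p^\times$ with $d_iy_i^2=r_i-\tau$. Together with $x_i=T+u_i$, these form the required point.
\end{proof}

\begin{lem}\label{anyp}
Let $p$ be any prime, and let $\Omega$ be a nonempty open subset of $Y(\q_p)$. Then $Y_u(\q_p)\cap\Omega\ne\emptyset$ for all $u$ in some nonempty open subset of $\q_p^3$.
\end{lem}

\begin{proof}
We use repeatedly the fact that a $p$-adic number close to $1$ has a square root close to $1$. Take a point of $\Omega$.

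Suppose first that $x_i=y_i=0$ for some $i$. Then $\tau+\eta_j=\eta_j-\eta_i\ne0$ for $j\ne i$. Replace $y_i$ by a small nonzero number $y_i'$ and $\tau$ by $\tau'=\tau-d_i(y_i')^2$. For $j\ne i$, multiply $(x_j,y_j)$ by $\sqrt{(\tau'+\eta_j)/(\tau+\eta_j)}$. This gives a point of $\Omega$ at which no pair $(x_i,y_i)$ vanishes.

If now $y_i=0$ for some $i$, then $x_i\ne0$. Replace $y_i$ by a small nonzero number $y_i'$ and $x_i$ by $x_i\sqrt{1+d_i(y_i'/x_i)^2}$, leaving $\tau$ unchanged. Thus we may assume that $y_1y_2y_3\ne0$.

Finally, let $u$ be sufficiently close to $(x_1,x_2,x_3)$. Keep $\tau$, and replace each $(x_i,y_i)$ by
$$
\left(u_i,\ y_i\sqrt{1+\frac{u_i^2-x_i^2}{d_iy_i^2}}\right).
$$
The new point lies in $\Omega$, and it lies on $Y_u$ with $T=0$.
\end{proof}

\begin{lem}\label{choice}
Let $S$ be a finite set of primes containing all primes that are not good. For $p\in S$, let $\Omega_p$ be a nonempty open subset of $Y(\q_p)$, and put $\Omega_p=Y_p^*$ for $p\notin S$. Then there are $u\in\q^3$ and a prime $\ell\notin S$ such that
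\begin{itemize}
\item[(i)] $Y_u(\q_p)\cap\Omega_p\ne\emptyset$ for every prime $p$;
\item[(ii)] $u\in\z_\ell^3$, $c_1c_2c_3\in\z_\ell^\times$, and $\ord_\ell m(u)=1$;
\item[(iii)] $q_u$ is indefinite.
\end{itemize}
\end{lem}

\begin{proof}
Since the $\eta_i$ are distinct, $\sum c_i\eta_i$ is a nonzero linear form in $u$. Choose $u^0\in\z^3$ at which both $P=c_1c_2c_3$ and $H=\sum c_i\eta_i$ are nonzero. Then
$$
m(\kappa u^0)=-\kappa(P\kappa^2+H).
$$
Take a prime $\ell\notin S$ such that $P,H\in\z_\ell^\times$ and $-H/P$ is a square modulo $\ell$. Let $\kappa\in\z$ be a root of $P\kappa^2+H$ modulo $\ell$. It is a simple root prime to $\ell$. After replacing $\kappa$ by $\kappa+\ell$ if necessary, we have $\ord_\ell(P\kappa^2+H)=1$. Hence (ii) holds for all $u\in\kappa u^0+\ell^2\z_\ell^3$.

Consider the vectors $u\in\q^3$ that lie in this set at $\ell$, lie in the open set given by Lemma \ref{anyp} at each $p\in S$, and are integral at all other primes. They satisfy (ii), and they satisfy (i) by Lemmas \ref{goodp} and \ref{anyp}. By the Chinese remainder theorem, they include a coset of $N\z^3$ for some positive integer $N$. All six strict orderings of $u_1,u_2,u_3$ occur in this coset, and they give six different vectors of signs of $(c_1,c_2,c_3)$. At most two of these make $q_u$ definite, so (iii) can also be satisfied.
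\end{proof}

\section{Representations by indefinite ternary spaces}

In this section, $V=(\q^3,q)$ is a non-degenerate indefinite quadratic space and $m$ is a nonzero rational number. Let $X$ be the affine quadric $q(y)=m$, and put
$$
\delta=-m\det q.
$$
We need two known results. The first is Theorem 4 in Chapter III of \cite{se}.

\begin{lem}\label{serre}
Let $\delta_1,\dots,\delta_r\in\q^\times$, and let $\epsilon_{j,v}\in\{\pm1\}$ be given for each $j$ and each place $v$ of $\q$. Assume that almost all $\epsilon_{j,v}$ equal $1$, and that $\prod_v\epsilon_{j,v}=1$ for each $j$. Assume also that for each $v$ there is a $\beta_v\in\q_v^\times$ with $(\beta_v,\delta_j)_v=\epsilon_{j,v}$ for all $j$. Then there is a $\beta\in\q^\times$ with $(\beta,\delta_j)_v=\epsilon_{j,v}$ for all $j$ and $v$.
\end{lem}

The second is the theorem of Cao and Huang \cite{ch} on spin groups, in the case of a ternary space over $\q$. For $G^\circ=G$, it is the classical strong approximation theorem.

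\begin{lem}\label{purity}
Let $G$ be the spin group of the indefinite space $V$. Let $G^\circ$ be a Zariski open subset of $G$, defined over $\q$, whose complement has codimension at least $2$. Then $G^\circ(\q)$ is dense in the space of finite adelic points of $G^\circ$.
\end{lem}

The treatment of spinor norms in the next proof is the standard one from the theory of spinor exceptional integers; see \cite{cx1} for an account.

\begin{lem}\label{global}
Let $g_1,\dots,g_r\in\q[y_1,y_2,y_3]$ have only finitely many common zeros on $X(\overline\q)$. For each prime $p$, let $W_p$ be a nonempty open subset of $X(\q_p)$. Assume the following.
\begin{itemize}
\item[(a)] For almost all $p$, the set $W_p$ contains every point of $X(\q_p)\cap\z_p^3$ at which some $g_j$ takes a unit value.
\item[(b)] There are a prime $\ell$, a point $z\in W_\ell$, and a rotation $\rho\in O^+(V_\ell)$ such that $\rho z\in W_\ell$ and $(\theta(\rho),\delta)_\ell=-1$.
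\end{itemize}
Then some point of $X(\q)$ lies in $W_p$ for every prime $p$.
\end{lem}

\begin{proof}
Let $B\subset X$ be the finite set of common zeros of the $g_j$. Since $V$ is indefinite and every $W_p$ is nonempty, the Hasse--Minkowski theorem shows that $X(\q)\ne\emptyset$. Applying reflections to one point, we see that $X(\q)$ is infinite. Fix $y^0\in X(\q)$ outside $B$. By (a), we have $y^0\in W_p$ for almost all $p$.

By Witt's theorem, $O^+(V_p)$ is transitive on $X(\q_p)$. Choose $\sigma_p\in O^+(V_p)$ such that $\sigma_py^0\in W_p$, with $\sigma_p=1$ for almost all $p$ and $\sigma_\ell y^0=z$. By (b), after replacing $\sigma_\ell$ by $\rho\sigma_\ell$ if necessary, we have
$$
\prod_{p<\infty}(\theta(\sigma_p),\delta)_p=1.
$$
Lemma \ref{serre}, applied with the sign $+1$ at the real place, gives $\beta\in\q^\times$ such that $(\beta,\delta)_p=(\theta(\sigma_p),\delta)_p$ for every prime $p$. As $V$ is indefinite of dimension $3$, there is a $\sigma\in O^+(V)$ with spinor norm $\beta$, by 101:8 of \cite{om}. Put $y^1=\sigma y^0$.

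Let $U$ be the orthogonal complement of $y^0$ in $V$. It is a scalar multiple of the binary space $\langle1,-\delta\rangle$. Hence
$$
\theta(O^+(U_p))=\{\alpha\in\q_p^\times:(\alpha,\delta)_p=1\}.
$$
So there is a rotation $\rho_p$ of $V_p$ that fixes $y^0$ and has spinor norm $\beta\theta(\sigma_p)$. The rotation $\sigma_p\rho_p\sigma^{-1}$ has trivial spinor norm, and it sends $y^1$ to $\sigma_py^0\in W_p$. A rotation with trivial spinor norm comes from $G(\q_p)$, where $G$ is the spin group of $V$. Thus the orbit $G(\q_p)y^1$ meets $W_p$ for every $p$.

Define $\pi:G\to X$ by $\pi(\gamma)=\gamma y^1$, and put $G^\circ=G\setminus\pi^{-1}(B)$. The fibres of $\pi$ have dimension $1$, so the complement of $G^\circ$ has codimension at least $2$. For each $p$, the set
$$
\{\gamma\in G^\circ(\q_p):\gamma y^1\in W_p\}
$$
is open. It is nonempty, because a nonempty open subset of $G(\q_p)$ is Zariski dense in $G$. For almost all $p$, the set $G^\circ(\z_p)$ consists of those $\gamma\in G(\z_p)$ for which some $g_j(\gamma y^1)$ is a unit. For almost all $p$ it is nonempty by the Lang--Weil estimate and Hensel's lemma, and it is contained in the displayed set by (a). Lemma \ref{purity} now gives $\gamma\in G^\circ(\q)$ such that $\gamma y^1\in W_p$ for all $p$.
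\end{proof}

\begin{lem}\label{aux}
Let $\ell\ge29$ be a prime such that $q$ is unimodular on $\z_\ell^3$ and $\ord_\ell m=1$. Let $E\subset\F_\ell^3$ have at most $12$ elements. Then there are $z\in X(\q_\ell)$ and $\rho\in O^+(V_\ell)$ such that $z$ and $\rho z$ lie in $\z_\ell^3$, neither of them reduces to an element of $E$, and $(\theta(\rho),\delta)_\ell=-1$.
\end{lem}

\begin{proof}
In a suitable basis of $\z_\ell^3$, we have $q=z_1z_2+\varepsilon z_3^2$ with $\varepsilon\in\z_\ell^\times$. For $\alpha\in\z_\ell^\times$, the point $z(\alpha)=(\alpha,m/\alpha,0)$ lies on $X$ and reduces to $(\alpha,0,0)$. There are at least $14$ quadratic residues and at least $14$ non-residues modulo $\ell$. Hence there are a residue $\alpha$ and a non-residue $\alpha'$ such that neither $z(\alpha)$ nor $z(\alpha')$ reduces to an element of $E$.

Put $\lambda=\alpha'/\alpha$. The rotation
$$
\rho(z_1,z_2,z_3)=(\lambda z_1,\lambda^{-1}z_2,z_3)
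$$
sends $z=z(\alpha)$ to $z(\alpha')$, and its spinor norm is $\lambda$. Since $\lambda$ is a non-square unit and $\ord_\ell\delta=1$, we have $(\lambda,\delta)_\ell=-1$.
\end{proof}

\section{Triples represented by binary quadratic forms}

We first prove an approximation theorem for the variety $Y$, in the notation of Section 2.

\begin{thm}\label{approx}
Assume that \eqref{system} is compatible. Let $S$ be a finite set of primes containing all primes that are not good. For each $p\in S$, let $\Omega_p$ be a nonempty open subset of $Y(\q_p)$. Then there is a point of $Y(\q)$ that lies in $\Omega_p$ for all $p\in S$ and in $Y_p^*$ for all $p\notin S$.
\end{thm}

\begin{proof}
Put $\Omega_p=Y_p^*$ for $p\notin S$, and take $u$ and $\ell$ as in Lemma \ref{choice}. Then $q=q_u$ is non-degenerate and indefinite, and $m=m(u)\ne0$. By Lemma \ref{quadric}, we may identify $Y_u$ with the quadric $X$ given by $q(y)=m$. Each $x_i=T+u_i$ is then a polynomial in $y$, by \eqref{inverse}.

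Put $W_p=Y_u(\q_p)\cap\Omega_p$. This is a nonempty open subset of $X(\q_p)$. Let $g_1,\dots,g_8$ be the products $s_1s_2s_3$ with $s_i\in\{x_i,y_i\}$. Over a field, they all vanish exactly when $x_i=y_i=0$ for some $i$. So they have at most $12$ common zeros on $X(\overline\q)$, by Lemma \ref{quadric}.

Suppose that $p\notin S$, $u\in\z_p^3$, and $c_1c_2c_3\in\z_p^\times$. Lemma \ref{quadric} with $R=\z_p$ shows that $W_p$ is precisely the set of points of $X(\q_p)\cap\z_p^3$ at which some $g_j$ is a unit. This gives condition (a) of Lemma \ref{global}.

The same description holds for $p=\ell$. Let $E$ be the set of $y\in\F_\ell^3$ at which $q-m$ and all the $g_j$ vanish. By Lemma \ref{quadric} with $R=\F_\ell$, it has at most $12$ elements. Since $q$ is unimodular on $\z_\ell^3$ and $\ord_\ell m=1$, Lemma \ref{aux} gives condition (b). The theorem now follows from Lemma \ref{global}.
\end{proof}

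\begin{thm}\label{main}
Let $f_1,f_2,f_3$ be integral binary quadratic forms with nonzero discriminants, and let $a_it+b_i\in\z[t]$ $(i=1,2,3)$ be nonconstant and pairwise non-proportional. Assume that the forms $a_i^{-1}f_i$ have a common nonzero value over $\q$.
\begin{itemize}
\item[(i)] If \eqref{system} is admissible, then there are infinitely many integers $n$ such that $f_i$ represents $a_in+b_i$ for $i=1,2,3$.
\item[(ii)] If \eqref{system} is primitively admissible, then there are infinitely many integers $n$ such that $f_i$ represents $a_in+b_i$ primitively for $i=1,2,3$.
\end{itemize}
Moreover, let $N$ be a positive integer, and for each $p\mid N$ let a solution over $\z_p$ be given, primitive in case {\rm(ii)}. Then the integer solutions $(n,v_1,v_2,v_3)$ may be chosen congruent to the given ones modulo $N\z_p$ for all $p\mid N$.
\end{thm}

\begin{proof}
Let $S_0$ consist of the prime divisors of $N$ and the primes that are not good. For $p\in S_0$, let $\Omega_p$ be the set of solutions of \eqref{system} over $\z_p$ that are primitive in case (ii), and that satisfy the prescribed congruence if $p\mid N$. Through \eqref{change}, it is a nonempty open subset of $Y(\q_p)$.

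Let $A$ be any finite set of integers, and fix a prime $p_0\notin S_0$. Let $\Omega_{p_0}$ be the open subset of $Y_{p_0}^*$ on which $t\notin A$. It is nonempty by Lemma \ref{goodp}. Apply Theorem \ref{approx} with $S=S_0\cup\{p_0\}$. We obtain a rational solution of \eqref{system} that is integral at every prime, and primitive at every prime in case (ii). It satisfies the prescribed congruences, and its $t$-coordinate is not in $A$. Since $A$ is arbitrary, the theorem follows.
\end{proof}

If $f_i$ is positive definite and $a_i>0$ for at least one $i$, then all but finitely many of these integers $n$ are positive. The next lemma makes the hypothesis of the theorem easy to check.

\begin{lem}\label{compatible}
The system \eqref{system} is compatible if and only if the forms $a_i^{-1}f_i$ have a common nonzero value over $\mathbb R$ and over every $\q_p$.
\end{lem}

\begin{proof}
Necessity is clear. Write $a_i^{-1}f_i\simeq\alpha_i\langle1,-\delta_i\rangle$ over $\q$. An element $\beta\in\q_v^\times$ is a value of this form over $\q_v$ if and only if $(\beta,\delta_i)_v=(\alpha_i,\delta_i)_v$. If there is a common value at every place, then Hilbert reciprocity allows us to apply Lemma \ref{serre} with $\epsilon_{i,v}=(\alpha_i,\delta_i)_v$. The resulting $\beta\in\q^\times$ is a value of all three forms over $\q$, by the Hasse--Minkowski theorem.
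\end{proof}

\begin{cor}\label{cases}
Let $h_1,h_2,h_3$ be distinct integers. Assume that one of the following holds:
\begin{enumerate}
\item $f_1=f_2=f_3$;
\item $f_1,f_2,f_3$ are the norm forms of orders in any three quadratic fields;
\item $f_1,f_2,f_3$ are primitive and positive definite, and their discriminants are pairwise coprime.
\end{enumerate}
Then there are infinitely many integers $n$ such that $f_i$ (primitively) represents $n+h_i$ for $i=1,2,3$ if and only if the system $f_i(v_i)=t+h_i$ is (primitively) admissible. In particular, if there is one such $n$, then there are infinitely many.
\end{cor}

\begin{proof}
By Theorem \ref{main}, only compatibility has to be checked. It is obvious in case (1), and $1$ is a common value in case (2). In case (3), a prime $p$ divides at most one of the discriminants. A binary form whose discriminant is prime to $p$ represents every unit of $\z_p$, and a primitive form represents some unit. Hence the three forms have a common nonzero value over every $\q_p$. They also have one over $\mathbb R$, so Lemma \ref{compatible} applies.
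\end{proof}

The congruence conditions in Theorem \ref{main} also allow us to exclude the integers lying between the three values.

\begin{cor}
Let $f$ be a positive definite integral binary quadratic form. Let $h_1<h_2<h_3$ be integers such that the system $f(v_i)=t+h_i$ is admissible. Then for infinitely many $n$, the integers in $[n+h_1,n+h_3]$ represented by $f$ are exactly $n+h_1$, $n+h_2$, and $n+h_3$.
\end{cor}

\begin{proof}
Let $D$ be the discriminant of $f$. For each integer $j\ne h_2$ with $h_1<j<h_3$, choose an odd prime $p_j>h_3-h_1$ modulo which $D$ is a non-residue, taking different primes for different $j$. At $t=p_j-j$, the three numbers $t+h_i$ are units of $\z_{p_j}$, so they are represented by $f$ over $\z_{p_j}$. By Theorem \ref{main}, there are infinitely many solutions $n$ with $n\equiv p_j-j\pmod{p_j^2}$ for all $j$. For these we have $\ord_{p_j}(n+j)=1$, and therefore $f$ does not represent $n+j$.
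\end{proof}

\begin{exam}\label{example}
Consider the system
$$
n=x_1^2+y_1^2,\qquad n+5=x_2^2+2y_2^2,\qquad n+38=x_3^2+3y_3^2.
$$
It has the primitive solution $n=1$, $x=(1,2,6)$, $y=(0,1,1)$. By Corollary \ref{cases}, it has primitive solutions for infinitely many $n$. For $u=(1,2,6)$, the quadric of Lemma \ref{quadric} is
$$
4y_1^2-10y_2^2+3y_3^2=-7.
$$
Its point $y=(0,5,9)$ gives $T=-24$ and
$$
529=23^2,\qquad 534=22^2+2\cdot5^2,\qquad 567=18^2+3\cdot9^2.
$$
Thus an arbitrary integer point of the quadric need not give a primitive solution.

In this example, no two of the three equations can be satisfied identically by polynomials $x_i(s),y_i(s)\in\q[s]$ of degree at most one with $n(s)$ nonconstant. Indeed, suppose that
$$
F(s)=x(s)^2+Ay(s)^2\qquad\text{and}\qquad F(s)+h=\tilde x(s)^2+A'\tilde y(s)^2,
$$
where $F$ is quadratic with leading coefficient $\mu$. The discriminants of $F$ and $F+h$ are $-4Ac^2$ and $-4A'\tilde c^{\,2}$ for some $c,\tilde c\in\q$. Hence
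$$
\mu h=A'\tilde c^{\,2}-Ac^2.
$$
Let $p$ be an odd prime modulo which $AA'$ is a non-residue. Then the right side has even order at $p$. So does $\mu$, since it is a value of both forms and one of them is anisotropic modulo $p$. Thus $\ord_ph$ is even. For our three pairs of equations, this is contradicted by
$$
(AA',h,p)=(2,5,5),\quad(3,38,19),\quad(6,33,11).
$$
\end{exam}

\begin{thebibliography}{99}

\bibitem{bd} J. Br\"udern and R. Dietmann, {\em On the gaps between values of binary quadratic forms}, Proc. Edinb. Math. Soc. (2) \textbf{55} (2012), 23--32.

\bibitem{ch} Y. Cao and Z. Huang, {\em Arithmetic purity of strong approximation for semi-simple simply connected groups}, Compos. Math. \textbf{156} (2020), 2628--2649.

\bibitem{cth} J.-L. Colliot-Th\'el\`ene and D. Harari, {\em Approximation forte en famille}, J. Reine Angew. Math. \textbf{710} (2016), 173--198.

\bibitem{cx1} J.-L. Colliot-Th\'el\`ene and F. Xu, {\em Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

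\bibitem{cx2} J.-L. Colliot-Th\'el\`ene and F. Xu, {\em Strong approximation for the total space of certain quadric fibrations}, Acta Arith. \textbf{157} (2013), 169--199.

\bibitem{es} T. Estermann, {\em An asymptotic formula in the theory of numbers}, Proc. London Math. Soc. (2) \textbf{34} (1932), 280--292.

\bibitem{fkr} T. Freiberg, P. Kurlberg, and L. Rosenzweig, {\em Poisson distribution for gaps between sums of two squares and level spacings for toral point scatterers}, Commun. Number Theory Phys. \textbf{11} (2017), 837--877.

\bibitem{ho} C. Hooley, {\em On the intervals between numbers that are sums of two squares. II}, J. Number Theory \textbf{5} (1973), 215--217.

\bibitem{kk} N. Kimmel and V. Kuperberg, {\em Consecutive runs of sums of two squares}, J. Number Theory \textbf{264} (2024), 135--147.

\bibitem{ma} L. Matthiesen, {\em Linear correlations amongst numbers represented by positive definite binary quadratic forms}, Acta Arith. \textbf{154} (2012), 235--306.

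\bibitem{om} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer-Verlag, 1963.

\bibitem{se} J.-P. Serre, {\em A course in arithmetic}, Springer-Verlag, 1973.

\bibitem{wa} G. L. Watson, {\em Diophantine equations reducible to quadratics}, Proc. London Math. Soc. (3) \textbf{17} (1967), 26--44.

\end{thebibliography}

\end{document}
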